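\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Essential Reductivity of Monomial Submodules\footnote{{\bf 2020
Mathematics Subject Classification.} 47A13, 47B10, 47B37.\newline
{\bf Key words and phrases.} Hilbert modules, monomial submodules, weighted
shifts, Schatten classes, ascending chain condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that the cross-commutators of a commuting $m$-tuple of weighted shifts
of finite multiplicity are compact, or belong to the Schatten $p$-class.
Douglas, extending a theorem of Arveson, showed that this property passes to
every invariant subspace generated by monomials. We obtain his theorem from one
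commutator identity and the ascending chain condition. The proof takes a few
lines and is the same for all $m$, all finite multiplicities and all $p$. It
also yields a norm estimate with the best constant.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}\label{sec0}

\indent

Commuting bounded operators $Z_1,\ldots,Z_m$ make the Hilbert space on which
they act into a module over the polynomial ring ${\bb C}[\pmb{z}]$. Such a
Hilbert module is called essentially reductive, or essentially normal, when all
the commutators $[Z_i^*,Z_j]=Z_i^*Z_j-Z_jZ_i^*$ are compact (cf.\ \cite{DP}). It
is called $p$-reductive when they belong to the Schatten class ${\cl C}_p$. The
standard example is the $m$-shift Hardy space $H^2_m$, which is $p$-reductive
for $p>m$ \cite{Arv98}. One would like to know which submodules inherit these
properties.

In \cite{Arv05} Arveson proved that the submodules of $H^2_m\otimes{\bb C}^k$
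generated by monomials are $p$-reductive for $p>m$, and he conjectured the same
for all homogeneous submodules. Douglas \cite[Theorems 9 and 10]{Dou} then
showed that in the monomial case $H^2_m$ can be replaced by any essentially
reductive, or $p$-reductive, module defined by commuting weighted shifts. (We
use the numbering of the arXiv version of \cite{Dou}.) His proof is an induction
on the number of variables. It cuts the set of exponents into blocks, filters
${\bb C}^k$ over each block, and controls the boundaries of the blocks by a
lemma on ``edge operators'' due to Davidson \cite[Lemma 5]{Dou}.

Other proofs have since been found for particular weights. Shalit \cite{Sha}
treats $H^2_m$ by stable division and Kennedy \cite{Ken} by closed sums of
submodules, while Douglas, Jabbari, Tang and Yu \cite{DJTY} use resolutions for
the Bergman space and related spaces on the ball. Proofs of Arveson's conjecture
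itself appear in the recent preprints \cite{BD} and \cite{DFT}. Since that
conjecture concerns the weights of $H^2_m$, it does not include Douglas's
theorem.

In this note we give a short proof of Douglas's theorem in its full generality.
The idea is to compare the submodule with the larger one obtained by dividing it
by a coordinate function. If $P$ and $P'$ are the two projections and $Z$ is the
coordinate operator, then $PZ=ZP'$, and this relation alone gives
\[
[P,Z]^*[P,Z]-[P',Z][P',Z]^*=(P'-P)[Z^*,Z](P'-P).
\]
Thus $[P,Z]$ is compact as soon as $[P',Z]$ is. After finitely many divisions
the submodule stops growing, and at that point the commutator is zero.

The closest earlier argument is Arveson's. From it we take the reduction to the
operators $[P,Z_i]$, one variable at a time, and the appeal to Hilbert's basis
theorem. Using the self-commutator to advance an induction by one step is the
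idea of Davidson's lemma, and our chain of submodules is the usual one for
computing a saturation in commutative algebra. The shortest proof for general
weights that we can assemble from the literature inserts Davidson's lemma into
Arveson's argument. There one splits the submodule ${\cl S}$ into
$\overline{Z{\cl S}}$ and ${\cl S}\ominus Z{\cl S}$, and disposes of the first
summand by showing that $Z^*Z$ leaves ${\cl S}$ invariant. One then computes the
graded pieces of the second summand from a finite set of generators, so as to
confine it to a slab of exponents, and finally proves the edge lemma to control
$Z^*$ on that slab. The identity above replaces all of these steps, and the edge
lemma comes out as a special case.

Section \ref{sec1} recalls the reduction and Section \ref{sec2} contains the
proof. Section \ref{sec3}, which is not needed for the theorem, draws two
further conclusions from the same argument.

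\section{Submodules and Essential Reductivity}\label{sec1}

\indent

We let ${\cl C}_\infty$ denote the compact operators, so that
$\infty$-reductive means essentially reductive, and we allow $0<p\le\infty$.
Each ${\cl C}_p$ is a self-adjoint two-sided ideal, the product of two operators
in ${\cl C}_{2p}$ lies in ${\cl C}_p$, and
\begin{equation}\label{eq1}
X\in{\cl C}_{2p}\iff X^*X\in{\cl C}_p\iff XX^*\in{\cl C}_p
\end{equation}
(cf.\ \cite{GK}, \cite{McC}). For a closed submodule ${\cl S}$ of a Hilbert
module ${\cl M}$, we write $P$ for the orthogonal projection onto ${\cl S}$ and
set $P^\bot=I-P$. The quotient ${\cl M}/{\cl S}$ is identified with
${\cl S}^\bot$, on which the $Z_i$ act by compression.

The following calculation is well known; see \cite[Proposition 4.1]{Arv05} and
\cite[Theorem 1]{Dou}.

\begin{pro}\label{pro1}
If ${\cl M}$ is $p$-reductive and $[P,Z_i]$ lies in ${\cl C}_{2p}$ for
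$1\le i\le m$, then ${\cl S}$ and ${\cl M}/{\cl S}$ are $p$-reductive.
\end{pro}

\begin{proof}
On ${\cl S}\oplus{\cl S}^\bot$ we have
$Z_i=\left(\begin{smallmatrix}Y_i&B_i\\0&D_i\end{smallmatrix}\right)$ and
$[P,Z_i]=\left(\begin{smallmatrix}0&B_i\\0&0\end{smallmatrix}\right)$. The
diagonal entries of $[Z_i^*,Z_j]$ are
\begin{equation}\label{eq2}
[Y_i^*,Y_j]-B_jB_i^*\qquad\text{and}\qquad [D_i^*,D_j]+B_i^*B_j.
\end{equation}
These lie in ${\cl C}_p$, and so do $B_jB_i^*$ and $B_i^*B_j$.
\end{proof}

\section{Commuting Weighted Shifts}\label{sec2}

\indent

Let $A_m$ be the set of $m$-tuples $\alpha$ of non-negative integers, ordered
coordinatewise, with unit vectors $e_1,\ldots,e_m$ and
$|\alpha|=\alpha_1+\cdots+\alpha_m$. A weight set is a family
$\Lambda=\{\lambda_\alpha\}_{\alpha\in A_m}$ of positive numbers. It determines
the completion ${\cl M}_\Lambda$ of ${\bb C}[\pmb{z}]$ in which the $z^\alpha$
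are orthogonal and $\|z^\alpha\|=\lambda_\alpha$. We always assume that the
ratios $\lambda_{\alpha+e_i}/\lambda_\alpha$ are bounded. (In \cite{Dou} they
are at most one.) Fix $1\le k<\infty$, put
${\cl M}={\cl M}_\Lambda\otimes{\bb C}^k$, and let $Z_i$ be the bounded operator
of multiplication by $z_i$ on ${\cl M}$.

A monomial in ${\cl M}$ is a vector $z^\beta\otimes x$ with $x$ in ${\bb C}^k$.
Given any set $G$ of monomials, put
\[
V_\alpha=\operatorname{span}\{x\mid z^\beta\otimes x\in G
\text{ for some }\beta\le\alpha\}\subseteq{\bb C}^k.
\]
These subspaces increase with $\alpha$, and the submodule ${\cl S}$ generated by
$G$ is the closed span of the spaces $z^\alpha\otimes V_\alpha$.

From algebra we need only Hilbert's basis theorem, in the form that every
increasing sequence of submodules of ${\bb C}[\pmb{z}]\otimes{\bb C}^k$ is
eventually constant \cite[\S1.4]{Eis}.

\begin{lem}\label{lem2}
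Let ${\cl S}$ be a submodule of ${\cl M}$ generated by monomials and let
$1\le i\le m$. If $P^\bot[Z_i^*,Z_i]P^\bot$ lies in ${\cl C}_p$, then $[P,Z_i]$
lies in ${\cl C}_{2p}$.
\end{lem}

\begin{proof}
Write $Z=Z_i$. The algebraic sums
\[
L_n=\sum_{\alpha\in A_m}z^\alpha\otimes V_{\alpha+ne_i},\qquad n\ge0,
\]
form an increasing sequence of submodules of
${\bb C}[\pmb{z}]\otimes{\bb C}^k$, so $L_N=L_{N+1}$ for some $N$. Let
$P=P_0\le P_1\le\cdots$ be the projections onto their closures. If $\pi_\alpha$
is the orthogonal projection of ${\bb C}^k$ onto $V_\alpha$, then
$P_n(z^\alpha\otimes x)=z^\alpha\otimes\pi_{\alpha+ne_i}x$. Hence
\[
P_nZ=ZP_{n+1},
\]
since both sides send $z^\alpha\otimes x$ to
$z^{\alpha+e_i}\otimes\pi_{\alpha+(n+1)e_i}x$. With $X_n=[P_n,Z]$ and
$E_n=P_{n+1}-P_n$, this relation gives both $X_n=ZE_n$ and $X_{n+1}=E_nZ$.
Therefore
\begin{equation}\label{eq3}
X_n^*X_n-X_{n+1}X_{n+1}^*=E_n[Z^*,Z]E_n.
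\end{equation}
The right side is in ${\cl C}_p$ because $E_n\le P^\bot$. By \eqref{eq1}, $X_n$
is in ${\cl C}_{2p}$ whenever $X_{n+1}$ is. But $X_N=ZE_N=0$, and so
$X_0=[P,Z]$ is in ${\cl C}_{2p}$.
\end{proof}

Douglas's theorem follows at once, in both its compact and its $p$-summable
form.

\begin{thm}\label{thm3}
Let $\Lambda$ be a weight set, let $1\le k<\infty$, and let ${\cl S}$ be the
submodule of ${\cl M}={\cl M}_\Lambda\otimes{\bb C}^k$ generated by an arbitrary
set of monomials. If ${\cl M}_\Lambda$ is essentially reductive, then so are
${\cl S}$ and ${\cl M}/{\cl S}$. If ${\cl M}_\Lambda$ is $p$-reductive,
$0<p<\infty$, then so are ${\cl S}$ and ${\cl M}/{\cl S}$.
\end{thm}

\begin{proof}
Take $p=\infty$ in the first case. As a direct sum of $k$ copies of
${\cl M}_\Lambda$, the module ${\cl M}$ is $p$-reductive. Apply Lemma
\ref{lem2} for each $i$, and then Proposition \ref{pro1}.
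\end{proof}

By the Leibniz rule for commutators, $[f(Y)^*,g(Y)]$ is then in ${\cl C}_p$ for
all polynomials $f$ and $g$, where $Y_i=Z_i|_{\cl S}$. When the $Z_i$ are
contractions and $p\ge1$, the same rule gives
$\|[(Y^\alpha)^*,Y^\beta]\|_p\le|\alpha||\beta|\max_{i,j}\|[Y_i^*,Y_j]\|_p$.
Summing Taylor series, we can in that case allow $f$ and $g$ to be holomorphic
on a polydisk about the origin of radius greater than one.

Note that if $k=1$ and ${\cl S}$ is generated by $z_i^{n+1}$, then $[P,Z_i]$
agrees with $Z_i$ on the monomials with $\alpha_i=n$ and vanishes on the others.
This is the edge operator of \cite{Dou}, so Lemma \ref{lem2} contains
Davidson's lemma.

\section{$\pmb{p}$-Summable Commutators---Two Refinements}\label{sec3}

\indent

Taking norms in \eqref{eq3} gives a bound that is independent of the number of
variables and of the number of generators.

\begin{cor}\label{cor4}
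In Lemma \ref{lem2}, suppose that $1\le p\le\infty$ and that the generating
monomials have degree at most $N$ in $z_i$, where $N\ge1$. Then
\[
\|[P,Z_i]\|_{2p}^2\le N^{1-1/p}\,\|P^\bot[Z_i^*,Z_i]P^\bot\|_p,
\]
and the constant is best possible for every $N$ and $p$.
\end{cor}

\begin{proof}
Here $V_{\alpha+e_i}=V_\alpha$ whenever $\alpha_i\ge N$, so $X_N=0$. The
operator $C=[Z_i^*,Z_i]$ is a scalar on each $z^\alpha\otimes{\bb C}^k$, and
hence commutes with the mutually orthogonal projections $E_n\le P^\bot$. By
\eqref{eq3} we have $\|X_n\|_{2p}^2\le\|X_{n+1}\|_{2p}^2+\|E_nCE_n\|_p$. Adding
these inequalities and using H\"older's inequality, we obtain
\[
\|X_0\|_{2p}^2\le\sum_{n<N}\|E_nCE_n\|_p
\le N^{1-1/p}\Big\|\sum_{n<N}E_nCE_n\Big\|_p
\le N^{1-1/p}\|P^\bot CP^\bot\|_p.
\]
For equality, take $m=k=1$ and $\lambda_{n+1}^2/\lambda_n^2=\min(n+1,N)/N$, and
let ${\cl S}$ be generated by $z^N$. Then $C=N^{-1}P^\bot$, where $P^\bot$ has
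rank $N$, while $[P,Z_1]$ has rank one and norm one.
\end{proof}

Lemma \ref{lem2} asks for summability only on ${\cl S}^\bot$. This leads to a
better exponent for the quotient, of the kind stated in
\cite[Theorem 11]{Dou}. For ${\cl S}\ne{\cl M}$, the dimension $d$ of
${\cl M}/{\cl S}$ is the degree of its Hilbert--Samuel polynomial, which agrees
for large $n$ with $h(n)=\sum_{|\alpha|<n}(k-\dim V_\alpha)$. By an $r$-face,
$0\le r\le m$, we mean a subset $\Sigma$ of $A_m$ obtained by fixing the values
of $m-r$ coordinates and leaving the others free. We write ${\cl M}(\Sigma)$ for
the closed span of the $z^\alpha\otimes{\bb C}^k$ with $\alpha$ in $\Sigma$.

\begin{cor}\label{cor5}
Suppose that for all $i,j,r$ and every $r$-face $\Sigma$, the restriction of
$[Z_i^*,Z_j]$ to ${\cl M}(\Sigma)$, as a map into ${\cl M}$, lies in
${\cl C}_q$ for all $q>r$. If ${\cl S}\ne{\cl M}$ is generated by monomials,
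then ${\cl M}/{\cl S}$ is $q$-reductive for all $q>d$.
\end{cor}

\begin{proof}
By the basis theorem, finitely many of the monomials generate $L_0$. So there is
an $N$ such that, for every $i$, we have $V_{\alpha+e_i}=V_\alpha$ whenever
$\alpha_i\ge N$. To each $\alpha$ with $V_\alpha\ne{\bb C}^k$ attach the face
through $\alpha$ whose fixed coordinates are those with $\alpha_i<N$. Only
finitely many faces arise, and ${\cl S}^\bot$ lies in the span of the
corresponding spaces ${\cl M}(\Sigma)$. If the face attached to $\alpha$ has $r$
free coordinates, then increasing them does not change $V_\alpha$. Thus $h(n)$
grows at least like $n^r$, and $r\le d$. Since the projections onto the
${\cl M}(\Sigma)$ commute, it follows that $[Z_i^*,Z_j]P^\bot$ is in ${\cl C}_q$
for $q>d$. Lemma \ref{lem2} now puts each $B_i$ in ${\cl C}_{2q}$, and the
second entry in \eqref{eq2} puts $[D_i^*,D_j]$ in ${\cl C}_q$.
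\end{proof}

The hypothesis holds for $H^2_m$, where $\lambda_\alpha^2=\alpha!/|\alpha|!$.
Indeed, on homogeneous polynomials of degree $n$ one has
$[Z_i^*,Z_j]=(n+1)^{-1}(\delta_{ij}I-Z_jZ_i^*)$
\cite[Proposition 5.3]{Arv98}, and the sum of $(1+|\alpha|)^{-q}$ over an
$r$-face is finite for $q>r$.

The corresponding hypothesis $(**)^p$ in the arXiv version of \cite{Dou}
restricts $[Z_i^*,Z_j]$ on a face only when the coordinates $i$ and $j$ are both
free. Read literally, this is not enough. To see it, keep the weights of $H^2_2$
except that $\lambda_{(0,n)}^2=(n+1)^{-1/2}$. The shifts remain contractive. The
commutators are unchanged on $z_1^az_2^n$ for $a\ge2$, and for $a\le1$ they send
the normalized monomials to orthogonal vectors of norm $O((n+1)^{-1/2})$. Hence
they lie in ${\cl C}_q$ for $q>2$. On each $1$-face the shift in the free
direction has bounded, eventually monotone weights, and so has a trace class
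self-commutator. Thus $(**)^p$ holds. However, the quotient by the submodule
generated by $z_1^2$ has dimension one, while
$[D_1^*,D_1]z_2^n=(n+1)^{-1/2}z_2^n$, so that it is not $2$-reductive. This
point does not affect Theorem \ref{thm3} or the case of $H^2_m$.

\end{document}
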